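\documentclass[12pt,fleqn]{article}
\usepackage{amsfonts,amsmath,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title{An Elementary Approach to Lyapunov Exponents\\ for Unitary Anderson Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Hamza and Stolz which
determines the zeros of the Lyapunov exponent of the one-dimensional unitary
Anderson model, for every non-trivial distribution of the phases. The proof
uses neither Furstenberg's theorem nor a case analysis of matrix groups. It
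yields an explicit lower bound for the Lyapunov exponent which vanishes only
at the critical quasi-energies. At those, the logarithmic growth of the
transfer matrices is given by a sum of random signs.
\end{abstract}

\section{Introduction}

Random unitary band matrices describe the evolution over one period of certain
driven quantum systems, such as an electron in a small conducting ring
\cite{bb}. Their spectral theory was developed in \cite{bhj,j,hjs}. The basic
example is the unitary Anderson model
\begin{equation}\label{model}
U_\omega=D_\omega S
\end{equation}
on $l^2(\Z)$, in which a fixed five-diagonal unitary $S$ is multiplied by a
diagonal matrix of independent phases with common distribution $\mu$. The
growth of solutions of $U_\omega c=e^{i\lambda}c$ is measured by a Lyapunov
exponent $\gamma(\lambda)$.

Positivity of $\gamma$ was shown in \cite{bhj} for uniform $\mu$, and in
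\cite{hjs} whenever $\supp\mu$ contains an interval. Hamza and Stolz \cite{hs}
settled the general case: if $\mu$ is not a point mass, then
$\gamma(\lambda)>0$ unless $\supp\mu$ consists of two antipodal points $a,b$
and $\lambda\in\{-a,-b\}$, in which case $\gamma(\lambda)=0$. Their proof of
positivity rests on Furstenberg's theorem \cite{f}. To apply it, they show that
the group generated by the transfer matrices is non-compact, and they verify
strong irreducibility by two separate computations of orbits in
$\mathbf{P}(\C^2)$. Vanishing is derived from moment recursions for a Markov
chain. The later accounts known to us rely on this work or on Furstenberg's
theorem, see \cite{hjs2,bou}, and the latter is also the starting point for CMV
matrices with independent coefficients in \cite{seven}.

The purpose of this paper is to prove the full result of \cite{hs} just stated
by a direct argument. We show that
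\begin{equation}\label{introbound}
\gamma(\lambda)\ \ge\ C\,\Big(1-\Big|\int e^{i\theta}\,d\mu(\theta)\Big|^2\Big)
\Big(\int\sin^2(\theta+\lambda)\,d\mu(\theta)\Big)^2,
\end{equation}
with an explicit $C>0$ depending only on $S$. For non-trivial $\mu$ the right
hand side vanishes precisely in the exceptional case, so that one inequality
covers all distributions and quasi-energies. Beyond the inequalities of Jensen
and Cauchy--Schwarz, the proof needs only two textbook facts about the spectral
radius.

The idea is as follows. Each transfer matrix splits into two one-site factors.
These act on the unit circle by $z\mapsto wh(z)$, where $w$ is a random phase
and $h$ is a fixed M\"obius map which increases the real part of every point
other than $\pm1$. Suppose that a probability measure $\nu$ is invariant under
all these maps. Then $w\int h\,d\nu=\int z\,d\nu$ for at least two values of
$w$, so both integrals are zero. Hence $\nu$ is carried by $\{\pm1\}$, and this
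forces $w=\pm1$. Lemma~\ref{measure} is the same argument with error terms, and
a short $L^2$ estimate turns it into (\ref{introbound}).

Some of the ingredients are known. Bounding a Lyapunov exponent from below by
means of an averaged unitary representation, and relating the latter to almost
invariant measures, is a classical method, see \cite{f,v} and the survey
\cite{fur}. It was applied to Anderson--Bernoulli models by Shubin, Vakilian
and Wolff \cite{svw}. We include the few lines of it that we need. The one-site
factors are a form of the Szeg\H{o} recursion, whose link with (\ref{model}) is
explained in \cite{j,hjs}. The averages $\int z\,d\nu$ and $\int h\,d\nu$ are of
the kind used by Douady and Earle \cite{de} to define the conformal barycenter.
Our contribution is the observation that comparing these two averages replaces
all the group theory, and does so quantitatively. We have not found
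(\ref{introbound}) in the literature. The further results of \cite{hs}, on a
dimer model and on continuity of $\gamma$, are not considered here.

\section{The Model}\label{secmodel}

We use the setting of \cite{hs}. Let $r,t\in(0,1)$ with $r^2+t^2=1$, and define
$S$ on $l^2(\Z)$ by
\begin{align*}
(Sc)_{2k}&=rt\,c_{2k-1}+r^2c_{2k}+rt\,c_{2k+1}-t^2c_{2k+2},\\
(Sc)_{2k+1}&=-t^2c_{2k-1}-rt\,c_{2k}+r^2c_{2k+1}-rt\,c_{2k+2}.
\end{align*}
In (\ref{model}), $D_\omega=\mathrm{diag}\{e^{-i\theta_k}\}$, where the
$\theta_k$ are independent with distribution $\mu$ on $\T=\R/2\pi\Z$.
Throughout, $\mu$ is \emph{non-trivial}, that is, not a point mass.

For $\lambda\in\T$, a solution of $U_\omega c=e^{i\lambda}c$ is propagated from
$(c_{2k-1},c_{2k})$ to $(c_{2k+1},c_{2k+2})$ by
$T(\theta_{2k}+\lambda,\theta_{2k+1}+\lambda)$, where
\[
T(\theta,\eta)=\begin{pmatrix}
-e^{-i\eta}&\frac rt\big(e^{i(\theta-\eta)}-e^{-i\eta}\big)\\[2pt]
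\frac rt\big(1-e^{-i\eta}\big)&
-\frac1{t^2}e^{i\theta}+\frac{r^2}{t^2}\big(1+e^{i(\theta-\eta)}-e^{-i\eta}\big)
\end{pmatrix}.
\]
The Lyapunov exponent is
\[
\gamma(\lambda)=\lim_{n\to\infty}\frac1n\,\E\ln\|T_n(\omega,\lambda)\|,
\]
where
$T_n(\omega,\lambda)=T(\theta_{2n-2}+\lambda,\theta_{2n-1}+\lambda)\cdots
T(\theta_0+\lambda,\theta_1+\lambda)$. The limit exists by subadditivity.
Matrices carry the row-sum norm, which is the operator norm for the maximum
norm $\|\cdot\|_\infty$ on $\C^2$.

We first pass to a product with one factor for each site. For fixed $\lambda$ set
\[
w_k=-e^{i(\theta_k+\lambda)},\qquad
M(w)=\frac1t\begin{pmatrix}w&rw\\ r&1\end{pmatrix},\qquad
\Pi_N=M(w_{N-1})\cdots M(w_0).
\]

\begin{Lemma}\label{factor}
There is a constant $K$, depending only on $t$, such that for all $n$,
$\omega$ and $\lambda$,
\[
\big|\ln\|T_n(\omega,\lambda)\|-\ln\|\Pi_{2n}\|\big|\le K.
\]
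\end{Lemma}

\begin{proof}
Let $Q=\begin{pmatrix}-r&t\\1&0\end{pmatrix}$, so that
$M(w)Q=\begin{pmatrix}0&w\\t&r\end{pmatrix}$. Multiplying out gives
\[
QT(\theta,\eta)=
\begin{pmatrix}r&\frac1t(r^2-e^{i\theta})\\[2pt]
-e^{-i\eta}&\frac rt e^{-i\eta}(e^{i\theta}-1)\end{pmatrix}
=-e^{-i\eta}M(-e^{i\eta})M(-e^{i\theta})Q.
\]
Thus $T_n(\omega,\lambda)$ equals $Q^{-1}\Pi_{2n}Q$ up to a scalar of modulus
one, and we may take $K=\ln(\|Q\|\,\|Q^{-1}\|)$.
\end{proof}

For $z$ on the unit circle $S^1$ we have
\[
M(w)\begin{pmatrix}z\\1\end{pmatrix}
=\frac{1+rz}{t}\begin{pmatrix}wh(z)\\1\end{pmatrix},
\qquad h(z)=\frac{z+r}{1+rz}.
\]
The M\"obius map $h$ is a diffeomorphism of $S^1$, with
$|h'(z)|=t^2/|1+rz|^2$. Iteration yields
\begin{equation}\label{orbit}
\Big\|\Pi_N\begin{pmatrix}z\\1\end{pmatrix}\Big\|_\infty
=\prod_{k=0}^{N-1}\frac{|1+rz_k|}{t},
\qquad z_0=z,\quad z_{k+1}=w_kh(z_k).
\end{equation}
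Both the vanishing and the positivity of $\gamma$ will be read off from this
formula.

\section{The Main Results}

The first theorem concerns the exceptional case. It includes the asymptotics
found in \cite{hs}.

\begin{Theorem}\label{critical}
Let $\mu=p\delta_a+q\delta_b$ with $p,q>0$ and $|a-b|=\pi$. Then
\begin{equation}\label{asymp}
\lim_{n\to\infty}\frac1n\,\E\big((\ln\|T_n(\omega,-a)\|)^2\big)
=\frac{2q}{p}\Big(\ln\frac{1+r}{t}\Big)^2,
\end{equation}
and the same holds at $-b$ with $p$ and $q$ interchanged. In particular,
$\gamma(-a)=\gamma(-b)=0$.
\end{Theorem}

The second theorem is stated in terms of
\[
\sigma=\Big(1-\Big|\int e^{i\theta}\,d\mu(\theta)\Big|^2\Big)^{1/2},\qquad
\tau(\lambda)=\int\sin^2(\theta+\lambda)\,d\mu(\theta).
\]
Here $\sigma^2$ is the variance of $e^{i\theta}$, so $0<\sigma\le1$.

\begin{Theorem}\label{positive}
For every non-trivial $\mu$ and every $\lambda\in\T$,
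\[
\gamma(\lambda)\ge\Big(\frac{r\,\sigma\,\tau(\lambda)}{36}\Big)^2.
\]
\end{Theorem}

These are proven in Sections~\ref{seccrit} and~\ref{secpos}, respectively.
Together they contain Theorems~3.1 and~3.2 of \cite{hs}:

\begin{Corollary}\label{main}
Let $\mu$ be non-trivial.
\begin{enumerate}[\upshape (i)]
\item If $\supp\mu=\{a,b\}$ with $|a-b|=\pi$, then $\gamma(-a)=\gamma(-b)=0$,
and $\gamma(\lambda)>0$ for all other $\lambda\in\T$.
\item In every other case, $\inf_{\lambda\in\T}\gamma(\lambda)>0$.
\end{enumerate}
\end{Corollary}

\begin{proof}
We have $\tau(\lambda)=0$ if and only if
$\supp\mu\subset\{-\lambda,\pi-\lambda\}$, and by non-triviality such an
inclusion is an equality. So the zeros of $\tau$ in case (i) are $-a$ and $-b$.
In case (ii) the continuous function $\tau$ has no zeros, and therefore has a
positive minimum. Now apply the two theorems.
\end{proof}

By the unitary Ishii--Pastur theorem \cite{bhj}, the almost sure absolutely
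continuous spectrum of $U_\omega$ lies in the essential closure of
$\{e^{i\lambda}:\gamma(\lambda)=0\}$. As observed in \cite{hs}, it is therefore
empty.

\section{Critical Quasi-energies}\label{seccrit}

At a critical quasi-energy all $w_k$ are signs, so that the orbits in
(\ref{orbit}) which start at $\pm1$ never leave these two points.

\begin{proof}[\textbf{Proof of Theorem~\ref{critical}}]
By symmetry we may take $\lambda=-a$. Then $w_k=-1$ with probability $p$ and
$w_k=1$ with probability $q$. Put
\[
\kappa=\ln\frac{1+r}{t}>0,\qquad \epsilon_0=1,\quad
\epsilon_k=w_0\cdots w_{k-1},\qquad s_N=\sum_{k=0}^{N-1}\epsilon_k.
\]
For $z=\pm1$ we have $h(z)=z$ and $(1+rz)/t=e^{\kappa z}$. Hence
$z_k=\epsilon_kz$, and the product in (\ref{orbit}) is $e^{\kappa zs_N}$. The
row-sum norm of a real $2\times2$ matrix is attained at one of the vectors
$(\pm1,1)^{\top}$, so
\[
\ln\|\Pi_N\|=\kappa|s_N|.
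\]
With $m=q-p\in(-1,1)$, independence gives
$\E(\epsilon_j\epsilon_k)=m^{|j-k|}$. Therefore
\[
\frac1N\,\E(s_N^2)=\sum_{|l|<N}\Big(1-\frac{|l|}{N}\Big)m^{|l|}
\longrightarrow\frac{1+m}{1-m}=\frac qp.
\]
Taking $N=2n$ and using Lemma~\ref{factor} proves (\ref{asymp}). By
Cauchy--Schwarz, $\E\big|\ln\|T_n(\omega,-a)\|\big|=O(\sqrt n)$, so that
$\gamma(-a)=0$.
\end{proof}

\section{Positivity of the Lyapunov Exponent}\label{secpos}

Fix $\lambda$, write $\tau=\tau(\lambda)$, and let $w$ be distributed like the
$w_k$. Then $w$ and $\bar w$ have variance $\sigma^2$, and
$\E\big((\im w)^2\big)=\tau$. We begin by showing that, if $\tau>0$, no
probability measure is almost invariant under the maps $z\mapsto wh(z)$. Two
test functions suffice.

\begin{Lemma}\label{measure}
Let $\nu$ be a probability measure on $S^1$, let $\delta\ge0$, and assume that
\begin{equation}\label{almost}
\E\,\Big|\int\phi(wh(z))\,d\nu(z)-\int\phi(z)\,d\nu(z)\Big|^2\le\delta^2
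\end{equation}
for $\phi(z)=z$ and for $\phi(z)=(\im z)^2$. Then $r\sigma\tau\le18\,\delta$.
\end{Lemma}

\begin{proof}
Abbreviate $h=h(z)$, and let $X=\int z\,d\nu$ and $Y=\int h\,d\nu$. For
$\phi(z)=z$, the left side of (\ref{almost}) is
$\E|wY-X|^2=\E|\bar wX-Y|^2$. A second moment is at least the variance, so
$\sigma|Y|\le\delta$ and $\sigma|X|\le\delta$. Thus
\begin{equation}\label{mean}
\int\re(h-z)\,d\nu=\re(Y-X)\le\frac{2\delta}{\sigma}.
\end{equation}

The definition of $h$ can be written as $h-z=r(1-zh)$. Since $|z|=|h|=1$, it
follows that
\[
\re(h-z)=\frac r2\,|1-zh|^2
\]
and
\[
2|\im z|=|z-\bar z|\le|z-h|+|h-\bar z|=(r+1)|1-zh|\le2|1-zh|.
\]
Interchanging $z$ and $h$ in the last line gives $|\im h|\le|1-zh|$ as well.
Hence (\ref{mean}) implies
\begin{equation}\label{real}
\int(\im z)^2\,d\nu\le\frac{4\delta}{r\sigma},\qquad
\int(\im h)^2\,d\nu\le\frac{4\delta}{r\sigma}.
\end{equation}

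Finally, $w=(wh)\bar h$ shows that $|\im w|\le|\im(wh)|+|\im h|$. We square this
inequality and average over $w$ and $z$. By (\ref{almost}) for
$\phi(z)=(\im z)^2$, followed by (\ref{real}),
\begin{align*}
\tau&\le2\,\E\int(\im(wh))^2\,d\nu+2\int(\im h)^2\,d\nu\\
&\le2\delta+2\int(\im z)^2\,d\nu+2\int(\im h)^2\,d\nu
\le2\delta+\frac{16\delta}{r\sigma}\le\frac{18\delta}{r\sigma}.\qedhere
\end{align*}
\end{proof}

To connect this with $\gamma$, we work in $L^2(S^1,d\ell)$, where $\ell$ is
normalized arc length. Define
\[
(V_wf)(z)=\frac{t}{|1+rz|}\,f(wh(z)),\qquad Pf=\E(V_wf).
\]
The weight in $V_w$ is $|h'(z)|^{1/2}$. For bounded measurable $\phi$, a change
of variables therefore gives
\begin{equation}\label{change}
\int\phi(wh(z))\,|(V_wf)(z)|^2\,d\ell(z)=\int\phi\,|f|^2\,d\ell.
\end{equation}
In particular $\|V_wf\|=\|f\|$ and $\|P\|\le1$. Let
\[
\rho=\sup\{\langle f,Pf\rangle:\ f\ge0,\ \|f\|=1\}.
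\]

\begin{Lemma}\label{radius}
$e^{-\gamma(\lambda)}\le\rho^2$.
\end{Lemma}

\begin{proof}
The value of $V_{w_0}\cdots V_{w_{N-1}}1$ at $z$ is the reciprocal of the
product in (\ref{orbit}), and so is at least $\|\Pi_N\|^{-1}$. By independence
and Jensen's inequality,
\[
(P^N1)(z)\ge\E\big(\|\Pi_N\|^{-1}\big)\ge\exp\big(-\E\ln\|\Pi_N\|\big),
\qquad z\in S^1.
\]
As $\|1\|=1$, the right side is also a lower bound for $\|P^N\|$. We take
$N=2n$ and extract $n$-th roots. By Lemma~\ref{factor} and the spectral radius
formula $\mathrm{spr}(P)=\lim_N\|P^N\|^{1/N}$, we get
$\mathrm{spr}(P)^2\ge e^{-\gamma(\lambda)}$.

The spectral radius of a bounded operator $P$ on a complex Hilbert space is at
most its numerical radius $\sup_{\|f\|=1}|\langle f,Pf\rangle|$, see e.g.\
\cite{hal}. In our case this supremum equals $\rho$, because $|Pf|\le P|f|$
pointwise.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{positive}}]
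Let $f\ge0$ with $\|f\|=1$, and consider the probability measure
$d\nu=f^2d\ell$. If $|\phi|\le1$, then (\ref{change}) and Cauchy--Schwarz give
\begin{align*}
\Big|\int\phi(wh)\,d\nu-\int\phi\,d\nu\Big|^2
&=\Big|\int\phi(wh)\,\big(f^2-(V_wf)^2\big)\,d\ell\Big|^2\\
&\le\|f-V_wf\|^2\,\|f+V_wf\|^2=4\big(1-\langle f,V_wf\rangle^2\big).
\end{align*}
Since $\E\big(\langle f,V_wf\rangle^2\big)\ge\langle f,Pf\rangle^2$, we see that
(\ref{almost}) holds with $\delta=2(1-\langle f,Pf\rangle^2)^{1/2}$. So
Lemma~\ref{measure} yields
\[
\langle f,Pf\rangle^2\le1-\beta^2,\qquad\beta=\frac{r\sigma\tau}{36}.
\]
Taking the supremum over $f$ and applying Lemma~\ref{radius}, we obtain
\[
e^{-\gamma(\lambda)}\le\rho^2\le1-\beta^2\le e^{-\beta^2},
\]
that is, $\gamma(\lambda)\ge\beta^2$.
\end{proof}

\end{document}
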